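\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\del{\partial}
\newcommand\dirac{\boldsymbol\delta}
\newcommand\Vcal{\mathcal V}
\newcommand\Qcal{\mathcal Q}

\begin{document}

\title{Wave sources, transport distance, and $L^1$ stability for hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that front tracking approximations with small total variation, and their limits, depend Lipschitz continuously in $L^1$ on their data. The system is strictly hyperbolic and its flux is otherwise arbitrary. This is the main theorem of LeFloch (2006), without its hypothesis on the averaged matrix. We use an auxiliary scheme in which interactions create no waves and all waves come from prescribed sources. A single Glimm functional shows that the residual of this scheme is a small Lipschitz perturbation of its sources, in a transport distance. Stability follows by inverting this relation.
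\end{abstract}

\section{Introduction}

We consider a strictly hyperbolic system of conservation laws
\begin{equation}\label{system}
\del_t u+\del_x f(u)=0,\qquad u=u(t,x)\in\R^N,
\end{equation}
with a smooth flux, and solutions with small amplitude and total variation. Our aim is to prove that two front tracking approximations of accuracy $h$ satisfy
\begin{equation}\label{aim}
\|u_h'(t)-u_h(t)\|_{L^1}\lesssim\|u_h'(0)-u_h(0)\|_{L^1}+t\,h,
\end{equation}
so that their limits depend Lipschitz continuously on the data. This is the main theorem of LeFloch \cite[Theorem 6.1]{L}. It is stated there under the hypothesis that some averaged matrix has eigenvectors whose jumps are controlled by the jumps of its eigenvalues. We do not need this hypothesis.

For genuinely nonlinear systems, $L^1$ stability was first obtained by following paths of approximate solutions \cite{BC,BCP}, and later by weighted distances between two solutions \cite{BLY,HL}. The latter approach is extended in \cite{L} by means of wave partitions and generalized characteristics. For arbitrary flux, the only route to \eqref{aim} known to us goes through the vanishing viscosity semigroup of Bianchini and Bressan \cite{BB}. Recent work on interaction functionals for general flux \cite{BM} also takes that semigroup as its starting point.

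We return to paths of solutions. The classical obstacle is that front tracking is discontinuous in its data: near a triple point, the outgoing waves depend on the order of the interactions. We remove it by treating as \emph{data} the waves that interactions ought to create. In our scheme, waves of a fixed size $\eps$ are inserted at prescribed points of space-time, recorded in a measure $\mu$. They then keep their size until they cancel. This scheme is continuous in $\mu$, but it does not solve \eqref{system}, and it leaves a residual
$$
E=\del_x\big(\del_tu+\del_xf(u)\big).
$$
We show that $\mu\mapsto E-\mu$ is a contraction in a transport distance. An exact solution, extended by a constant for $t<0$, has $E=\dirac_{t=0}\otimes\del_xu(0)$. Hence the initial data control the sources, and the sources control the solution.

Several ingredients are borrowed. Quantized strengths go back to Dafermos \cite{D}, and interactions that preserve strengths to the simplified Riemann solver \cite{BJ,Bbook}. Wave fans are described by a convex envelope and a fixed point as in \cite{BiR,BB}. Our functional combines Glimm's potential \cite{G} with the area functional of Bianchini and Bressan \cite{BBarea,BiI}, which also enters their stability proof. The last step is Bressan's error formula \cite{Berr}. For diagonal systems with monotone data, a related particle scheme is due to Jourdain and Reygner \cite{JR}. To our knowledge, the use of sources as unknowns, and the contraction property, are new. The only results we quote are the structure of Hugoniot curves and Riemann solutions, and Kantorovich duality.

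The paper is organized as follows.
\begin{enumerate}
\item Section 2 constructs quantized wave fans and estimates their interactions.
\item Section 3 defines the scheme and bounds the motion of its fronts when the sources move.
\item Section 4 proves the contraction property and lets $\eps\to0$.
\item Section 5 deduces \eqref{aim} and applies it to fluid dynamics.
\end{enumerate}

\section{Quantized shocks and wave fans}

\subsection{A scalar form of the jump relation}

We choose coordinates $u=\sum u^ie_i$ in which $Df(0)$ is diagonal, and we use the norm $\sum|u^i|$. The eigenvalues are $\lambda_1<\dots<\lambda_N$, and the eigenvectors are normalized by $r_i^i=1$. Fix disjoint closed intervals $I_i$ centered at $\lambda_i(0)$. All states and wave strengths below are $O(\delta)$, where $\delta>0$ is small. Implied constants depend only on $f$, unless stated otherwise.

Fix a family $i$ and a reference state $w$. For $\sigma\in I_i$, the linear system
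$$
(Df(u)-\sigma)\,\tilde r=(\tilde\lambda-\sigma)\,r_i(w),\qquad \tilde r^i=1,
$$
has a unique solution $(\tilde r,\tilde\lambda)(u,\sigma)=(e_i,\lambda_i(0))+O(\delta)$, which is smooth. It equals $(r_i(u),\lambda_i(u))$ when $\sigma=\lambda_i(u)$, and also when $u=w$. In particular,
$$
|\del_\sigma\tilde r|+|\del_\sigma\tilde\lambda|\lesssim|u-w|.
$$
Given a state $u$, a sign $\eta=\pm1$ and a measurable function $\sigma:[0,a]\to I_i$, define $U=U[\sigma]$ and $\Lambda=\Lambda[\sigma]$ by
$$
\del_sU=\eta\,\tilde r(U,\sigma),\qquad U(0)=u,\qquad\Lambda=\tilde\lambda(U,\sigma).
$$
If $U',\Lambda'$ correspond to $u',\sigma'$, Gronwall's lemma gives
\begin{equation}\label{gron}
\|(U-u)-(U'-u')\|_\infty+\|\Lambda-\Lambda'\|_1\lesssim a\,|u-u'|+\int_0^a|U-w|\,|\sigma-\sigma'|\,ds.
\end{equation}

The $i$-Hugoniot curve from $u$ has exactly one point with $i$-th coordinate $u^i+\eta s$. Let $\bar\lambda_i(u,\eta s)$ be the corresponding shock speed. For constant $\sigma$ we have
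$$
f(U(s))-f(u)-\sigma\,(U(s)-u)=\eta\,m(s)\,r_i(w),\qquad m(s):=\int_0^s(\Lambda-\sigma).
$$
By \eqref{gron}, $m(s)$ is strictly decreasing in $\sigma$ and has one zero in $I_i$. At this zero, $U(s)$ is the Hugoniot point. Therefore, whatever the choice of $w$,
\begin{equation}\label{sign}
m(s)\ \text{ has the sign of }\ \bar\lambda_i(u,\eta s)-\sigma .
\end{equation}

Fix $\eps>0$ and call the multiples of $\eps$ \emph{grid points}.

\begin{definition}
An $i$-\emph{front} with sign $\eta$ and strength $a\in\eps\mathbb N$ is a jump from a state $u$ to its Hugoniot point with parameter $\eta a$, such that
$$
\bar\lambda_i(u,\eta s)\ge\bar\lambda_i(u,\eta a)\quad\text{at all grid points }s\in(0,a].
$$
A \emph{fan} is a sequence of consecutive fronts with the same family and sign, and with strictly increasing speeds.
\end{definition}

This is Liu's entropy condition, tested at grid points only. By \eqref{sign} it says that $m\ge0$ at grid points and $m(a)=0$. A fan of total strength $a$ has a speed function $\sigma$ on $[0,a]$, in which each front occupies an interval as long as its strength.

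For $\lambda\in L^1(0,a)$, let $P\lambda$ be the derivative of the largest convex function lying below $s\mapsto\int_0^s\lambda$ at the grid points. On a grid cell, $P\lambda$ equals $\max_p\min_q\frac1{q-p}\int_p^q\lambda$, over grid intervals $[p,q]$ containing the cell. Thus $P$ preserves order and integrals, and so it is nonexpansive in $L^1$.

\begin{lemma}[Existence and stability of fans]\label{fan}
There is exactly one $i$-fan with given left state $u$, sign $\eta$ and strength $a$. Its speed function solves $\sigma=P\Lambda[\sigma]$. For any $u',\sigma'$ as in \eqref{gron},
\begin{equation}\label{fanest}
\|\sigma-\sigma'\|_1+\|(U-u)-(U'-u')\|_\infty\lesssim a\,|u-u'|+\|P\Lambda'-\sigma'\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
A nondecreasing step function $\sigma$ on the grid equals $P\Lambda$ if and only if $\int_0^s(\Lambda-\sigma)\ge0$ at grid points, with equality at $s=a$ and wherever $\sigma$ jumps. So the fans are exactly the fixed points of $\sigma\mapsto P\Lambda[\sigma]$. By \eqref{gron}, this map is a contraction in $L^1$ with constant $O(\delta)$, and \eqref{fanest} follows.
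\end{proof}

\subsection{Interaction of two fronts}

\begin{lemma}[Interaction within one family]\label{inter}
Let $(u_l,u_m)$ and $(u_m,u_r)$ be $i$-fronts with strengths $a,b$ and speeds $\sigma_1,\sigma_2$, and set $\Delta=\sigma_1-\sigma_2$. If their signs are opposite, then $\Delta\ge0$.

Suppose that $\Delta\ge0$. Consider the (possibly empty) fan from $u_l$ whose signed strength is the sum of the two signed strengths. Let $\sigma^+$ be its speed function and $u_r^+$ its right state. Then there are a step function $\hat\sigma$ on the grid and a number $J\ge0$ such that
\begin{align}
&\|\sigma^+-\hat\sigma\|_1+|u_r^+-u_r|\lesssim J,\label{ia}\\
&\int|A+\hat\sigma B|\,ds\le a\,|A+\sigma_1B|+b\,|A+\sigma_2B|\qquad(A,B\in\R^3),\label{ib}\\
&\iint_{s<s'}|\hat\sigma(s')-\hat\sigma(s)|\,ds\,ds'\le ab\Delta-J.\label{ic}
\end{align}
If $\Delta>0$, then $J>0$. If $\Delta=0$, then $J=0$ and $\hat\sigma=\sigma_1$.
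\end{lemma}

\begin{proof}
We take $w=u_m$.

\medskip\noindent\textbf{Case 1: equal signs.}
Let $\sigma$ equal $\sigma_1$ on $[0,a]$ and $\sigma_2$ on $(a,a+b]$, and let $U,\Lambda$ be the associated functions, starting from $u_l$. Let $\hat\sigma$ be the mean of $\sigma$, and let $J=ab\Delta$. Then \eqref{ib} and \eqref{ic} are clear.

At grid points $\int_0^s\Lambda\ge\int_0^s\sigma\ge s\hat\sigma$, with equality at $a+b$. Hence $P\Lambda=\hat\sigma$. Moreover,
$$
\int|U-w|\,|\hat\sigma-\sigma|\lesssim\int|s-a|\,|\hat\sigma-\sigma|=J/2 .
$$
By \eqref{gron}, replacing $\sigma$ by $\hat\sigma$ changes $U$ and $\Lambda$ by $O(J)$. So $\|P\Lambda[\hat\sigma]-\hat\sigma\|_1\lesssim J$, and \eqref{fanest} gives \eqref{ia}.

\medskip\noindent\textbf{Case 2: opposite signs, $a\ge b$.}
Let $U,\Lambda$ belong to the first front. The curve of the second front and the curve $s\mapsto U(a-s)$ both start at $w$, with the constant speeds $\sigma_2$ and $\sigma_1$. By \eqref{gron},
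$$
|u_r-U(a-b)|+\Big|b\sigma_2-\int_{a-b}^a\Lambda\Big|\lesssim b^2|\Delta| .
$$
Since $\int_0^a\Lambda=a\sigma_1$, we obtain
$$
0\le\int_0^{a-b}(\Lambda-\sigma_1)=\kappa\,b\Delta,\qquad\kappa=1+O(b).
$$
Thus $\Delta\ge0$, and $\Delta=0$ if $a=b$. From now on we work on $[0,a-b]$, where $P\Lambda\ge\sigma_1$ by the entropy condition. If $\Delta=0$, then $P\Lambda=\sigma_1$ and $u_r=U(a-b)$, and we are done.

Otherwise $P\Lambda=\sigma_1+\kappa\Delta\,g$, where $g\ge0$ is nondecreasing and $\int g=b$. Set
$$
\hat\sigma=\sigma_1+\Delta\,g,\qquad J=\Delta\int(a-s)\,g\,ds\ \ge\ b^2\Delta .
$$
Both $\|P\Lambda-\hat\sigma\|_1$ and $\int|U-w|\,|\hat\sigma-\sigma_1|$ are $O(J)$, so \eqref{ia} follows as in Case 1. Next, \eqref{ib} follows from
$$
A+\hat\sigma B=(1+g)(A+\sigma_1B)-g\,(A+\sigma_2B),\qquad\int(1+g)=a,\quad\int g=b.
$$
Finally, the left-hand side of \eqref{ic} equals
$$
\Delta\int(2s-a+b)\,g\,ds=ab\Delta+b^2\Delta-2J\le ab\Delta-J .
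$$

\medskip\noindent\textbf{Case 3: opposite signs, $a<b$.}
Let $U,\Lambda$ belong to the second front, and read the first front backward from $w$. As above,
$$
|u_l-U(a)|\lesssim a^2|\Delta|,\qquad 0\le\int_0^a(\Lambda-\sigma_2)=\kappa\,a\Delta,\qquad\kappa=1+O(a).
$$
We work on $[a,b]$, where $P\Lambda\le\sigma_2$. If $\Delta=0$, we conclude as before. Otherwise $P\Lambda=\sigma_2-\kappa\Delta\,g$, where $g\ge0$ is nonincreasing and $\int g=a$. Set $\hat\sigma=\sigma_2-\Delta\,g$ and $J=\Delta\int s\,g\,ds\ge a^2\Delta$. The computations of Case 2 apply, and \eqref{fanest} also absorbs the difference $u_l-U(a)=O(J)$ between the left states.
\end{proof}

\begin{corollary}[Uniqueness of outgoing waves]\label{unique}
Take consecutive fronts with nondecreasing speeds, starting from a given state. After merging the fronts of equal speed, one obtains the fans of the families $1,\dots,N$ determined by the $N$ total signed strengths.
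\end{corollary}

\begin{proof}
By the case $\Delta=0$ of Lemma \ref{inter}, two fronts of equal speed merge into one front of that speed, or disappear, and the outer states do not change. Once the speeds increase strictly, the families are in order. Neighbors in one family then have the same sign, again by Lemma \ref{inter}. Lemma \ref{fan} concludes.
\end{proof}

\subsection{Relation with the Riemann problem}

We recall the structure of the entropy solution $\omega(u_-,u_+;x/t)$ of a Riemann problem with small data \cite{Liu,IL,BiR}. It consists of one wave in each family, and the sum of their strengths is $O(|u_+-u_-|)$. An $i$-wave of strength $a$ and sign $\eta$ takes the value $W(s)$ at $x/t=\sigma(s)$, $0\le s\le a$. Here $W$ is Lipschitz, $\del_sW^i=\eta$, and $\sigma$ is nondecreasing. The intervals on which $\sigma$ is constant correspond to shocks satisfying Liu's condition. At almost every other $s$, one has $\del_sW=\eta\,r_i(W)$ and $\sigma=\lambda_i(W)$.

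\begin{lemma}[Convergence of fans]\label{conv}
As $\eps\to0$, the $i$-fans with sign $\eta$, strength $\eps\lfloor a/\eps\rfloor$ and left states tending to $W(0)$ converge to this $i$-wave. The convergence holds for the right states, and almost everywhere in $x/t$.
\end{lemma}

\begin{proof}
On each shock interval, replace $W$ by the curve $U$ of that shock. Then $W=U[\sigma]$ on $[0,a]$. By \eqref{sign}, the function $\int_0^s(\Lambda[\sigma]-\sigma)$ is nonnegative, and it vanishes outside the shock intervals. So $\int_0^s\sigma$ is the convex envelope of $\int_0^s\Lambda[\sigma]$. The envelopes taken on the grid converge to it uniformly, whence $\|P\Lambda[\sigma]-\sigma\|_1\to0$. Now apply \eqref{fanest}, with $\sigma$ in the role of $\sigma'$.
\end{proof}

\section{Front tracking with prescribed sources}

\subsection{The scheme}

Fix $\eps$, a time $T$, and a state $\bar u$ with $|\bar u|\le\delta$. A \emph{source} consists of a point $(t,x)\in[0,T]\times\R$, a family $i$ and a sign $\eta$. A finite list of sources defines the measure
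$$
\mu=\eps\sum\eta\,e_i\,\dirac_{(t,x)} .
$$
Its \emph{mass} is $\eps$ times the number of sources, and we assume that it is at most $2\delta$.

A \emph{configuration} is a list of consecutive fronts with nondecreasing positions, starting from the state $\bar u$. We regard a front of strength $a$ as a group of $a/\eps$ \emph{particles}. The list is initially empty, and fronts travel at their shock speeds. There are two operations.
\begin{itemize}
\item \emph{Insertion.} At a source, a wave of strength $\eps$ with the given family and sign enters the list.
\item \emph{Collision.} Two adjacent fronts have the same position and speeds $\sigma_1>\sigma_2$. If their families differ, they exchange places in the list. Otherwise they are replaced by one wave, whose signed strength is the sum of theirs.
\end{itemize}
After each operation the states are recomputed from left to right. Each wave keeps its position, family and signed strength, and is replaced by the fan issuing from its new left state.

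A \emph{run} is a finite sequence of operations, at nondecreasing times in $[0,T]$, which uses each source once and keeps the positions ordered. Simultaneous operations may be performed in any order. A run defines a piecewise constant function $u$, which we extend by $\bar u$ for $t<0$. Its amplitude and total variation are $O(\delta)$, since there are at most $2\delta/\eps$ particles.

\begin{lemma}[Independence of the order of operations]\label{indep}
For $t<T$, the function $u$ depends only on $\bar u$ and on the restriction of $\mu$ to $\{t<T\}$. For $t>t_0$, it is unchanged if the sources in $\{t\le t_0\}$ are replaced by the particles present at time $t_0+$.
\end{lemma}

\begin{proof}
Let $\tau(t)=\eps\sum_p\eta_p\,e_{i_p}\,\dirac_{x_p(t)}$, where the sum is over the particles. Collisions do not change $\tau$, and insertions add the atoms of $\mu$ to it. Just after any time $t_0$, the fronts leaving a common point have nondecreasing speeds. Apply Corollary \ref{unique} to these points, from left to right. It shows that $\tau(t_0+)$ determines both $u$ and $\tau$ until the next operation. Given two runs, we conclude by induction over the times at which either of them has an operation.
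\end{proof}

Let $(t_k,x_k)$ be the location of the $k$-th operation, and let $R_k(x)$ be the change that it produces in $u$. Every front satisfies the Rankine--Hugoniot relation, so
\begin{equation}\label{res}
\del_tu+\del_xf(u)=\sum_k\dirac_{t_k}\otimes R_k,\qquad E:=\sum_k\dirac_{t_k}\otimes\del_xR_k .
\end{equation}
On $\{t<T\}$, the measure $E=E(\mu)$ is determined by $u$. Here $R_k=0$ for $x<x_k$, and
$$
\del_xR_k=R_k^0\,\dirac_{x_k}+\sum_\alpha R_k^\alpha\,\dirac_{x_\alpha(t_k)},
$$
where $\alpha$ runs over the fronts further to the right in the list.

The \emph{size} $J_k$ of the operation is $\eps$ for an insertion, and is the number $J$ of Lemma \ref{inter} for a collision within one family. For a collision between different families, with strengths $a$ and $b$, it is $ab(\sigma_1-\sigma_2)$, which is comparable to $ab$. In this last case the left state of each wave changes by the order of the strength of the other. By \eqref{fanest}, both speed functions then change by $O(J_k)$ in $L^1$, and both jumps change by $O(J_k)$.

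In all cases, therefore,
\begin{equation}\label{R0}
|R_k^0|\lesssim J_k,\qquad\text{and}\qquad R_k^0=\eps\,(\eta\,e_i+O(\delta))\ \text{ at an insertion.}
\end{equation}
Let $a_\alpha$ be the strength of the front $\alpha$, and write $[\,\cdot\,]$ for the change at an operation. By \eqref{fanest}, the change of state is multiplied by at most $1+O(a_\alpha)$ across $\alpha$. It thus remains $O(J_k)$, and the speeds $\sigma_p$ of the particles satisfy
\begin{equation}\label{Ra}
|R_k^\alpha|+\eps\sum_{p\in\alpha}|[\sigma_p]|\lesssim a_\alpha J_k .
\end{equation}

\subsection{A Glimm functional for moving sources}

Let the sources move affinely with a parameter $\theta$. Suppose that the same sequence of operations is a run for all $\theta$ in some interval. Then all states and speeds are independent of $\theta$, and the points $(t_k,x_k)$ are affine in $\theta$. Between operations, the shift $\xi_p=\del_\theta x_p$ of each particle is constant. Denote $\theta$-derivatives by a dot, and set
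$$
D=\eps\sum_{\rm insertions}|(\dot t_k,\dot x_k)| .
$$

\begin{proposition}[Bounds on interactions and shifts]\label{glimm}
At every stage of the run, $\eps\sum_p|\xi_p|\lesssim D$. Moreover,
$$
\sum_{\rm collisions}J_k\lesssim\delta^2,\qquad\sum_{\rm collisions}J_k\,|(\dot t_k,\dot x_k)|\lesssim\delta D .
$$
Runs exist for all sources, and their length is bounded in terms of $\eps$, $\bar u$ and $\delta$.
\end{proposition}

\begin{proof}
After rescaling $\theta$ we may assume that $D=\delta$, unless all derivatives vanish. Using the Euclidean norm of $\R^3$, define
$$
v_p=\eps\,(1,\sigma_p,\xi_p),\qquad\Vcal=\sum_p|v_p|,\qquad\Qcal=\sum_{\{p,q\}}|v_p\times v_q| .
$$
The last sum is over all pairs of particles in the same family, and over those pairs in different families for which the faster particle comes first in the list.

Consider the $k$-th operation, and set $n_k=(-\dot x_k,\dot t_k,1)$. Positions are continuous in time, so $[\xi_p]=-[\sigma_p]\,\dot t_k$ and
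\begin{equation}\label{dv}
|[v_p]|\le\eps\,|[\sigma_p]|\,|n_k| .
\end{equation}
The particles taking part in the operation pass through $(t_k,x_k)$. Both before and after it, they therefore have $v_p=\eps\,v(\sigma_p)$, where
$$
v(\sigma)=(1,\sigma,\dot x_k-\sigma\dot t_k),\qquad v(\sigma)\times v(\sigma')=(\sigma'-\sigma)\,n_k .
$$
In particular, two colliding fronts contribute $ab\Delta\,|n_k|$ to $\Qcal$, so that $J_k|n_k|\le\Qcal\le\Vcal^2$.

We carry out a collision in two stages. First we exchange the two fronts without changing their speeds or, within one family, we replace them by particles with the speeds $\hat\sigma$. By \eqref{ib}, applied to $v(\sigma)$ and to $v(\sigma)\times v_q$, neither $\Vcal$ nor the terms of $\Qcal$ involving another particle $q$ increase. The terms among the colliding particles decrease by at least $J_k|n_k|$. This is \eqref{ic} within one family, while for different families these terms disappear.

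Second, we give all particles their true new speeds. By \eqref{ia}, \eqref{Ra} and \eqref{dv}, the vectors $v_p$ change by $O(J_k|n_k|)$ in total. As long as $\Vcal\le1$, a collision therefore satisfies
$$
[\Vcal]\le CJ_k|n_k|,\qquad[\Qcal]\le-(1-C\Vcal)\,J_k|n_k| .
$$
Similarly, an insertion satisfies
$$
[\Vcal]\lesssim\eps|n_k|,\qquad[\Qcal]\lesssim(\Vcal+\eps|n_k|)\,\eps|n_k| .
$$
The sum of $\eps|n_k|$ over all insertions is at most $3\delta$. While $\Vcal$ is small, $\Vcal+2C\Qcal$ does not increase at collisions, and it increases by $O(\eps|n_k|)$ at insertions. By induction, $\Vcal\lesssim\delta$ throughout. The total increase of $\Qcal$ is then $O(\delta^2)$, and hence
$$
\sum_{\rm collisions}J_k|n_k|\lesssim\delta^2 .
$$
This proves the estimates.

Finally, keep the sources fixed, so that $\xi_p=0$. Then $\Qcal$ depends only on the list of families and signed strengths, and so it takes finitely many values. It decreases strictly at each collision. This bounds the number of operations. In particular, performing the operations as they fall due produces a run.
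\end{proof}

\section{Stability with respect to the sources}

\subsection{The contraction property}

For a finite $\R^N$-valued measure $\nu$ on $[0,T]\times\R$, set
$$
\|\nu\|=\sum_i\sup\Big\{\int\phi\,d\nu^i\ :\ {\rm Lip}(\phi)\le1,\ \ \phi(T,\cdot)=0\Big\}.
$$
We use Kantorovich duality in the following discrete form \cite{BCL}. For a finite signed sum of unit Dirac masses, the supremum equals the least total length of a family of segments that join each atom either to one atom of opposite sign or to the line $t=T$.

\begin{proposition}[Dependence on the sources]\label{contr}
Let $\mu,\mu'$ come from sources of mass at most $\delta$, with the same $\eps$ and $\bar u$. Let $u,u'$ and $E,E'$ be the associated functions and residuals. Then $E-\mu$ has total variation $O(\delta^2)$, and
\begin{align}
\|(E-\mu)-(E'-\mu')\|&\lesssim\delta\,\|\mu-\mu'\|,\label{c1}\\
\Big|\int_0^T\!\!\int\big(f(u)-f(u')\big)\,\del_x\varphi\,dx\,dt\Big|&\lesssim\|\varphi\|_\infty\,\|\mu-\mu'\|\qquad(\varphi\in C_c^\infty(\R)).\label{c2}
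\end{align}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{R0}, \eqref{Ra} and Proposition \ref{glimm}.

\medskip
1. Take optimal segments for each component of $\mu-\mu'$, and move the sources along them for $\theta\in[0,1]$. A source of $\mu$ joined to a source of $\mu'$ travels to it. Two opposite sources of $\mu$ are brought together, and two opposite sources of $\mu'$ start together and separate. A source joined to the line $t=T$ travels to it or from it. We obtain affinely moving sources of mass at most $2\delta$, with $D=\|\mu-\mu'\|$. On $\{t<T\}$ their measure is $\mu$ at $\theta=0$ and $\mu'$ at $\theta=1$.

\medskip
2. A given sequence of operations is a run exactly when finitely many non-strict affine inequalities in $\theta$ hold, namely those ordering the times and the positions. Only finitely many sequences occur, so $[0,1]$ is covered by finitely many closed intervals to which Proposition \ref{glimm} applies. By Lemma \ref{indep}, runs that are valid for the same $\theta$ give the same $u$. It therefore suffices to bound the Lipschitz constants in $\theta$ on each interval.

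\medskip
3. On such an interval, the atoms of $E-\mu$ have constant weights. The atom at $(t_k,x_k)$ moves with velocity $(\dot t_k,\dot x_k)$. Its weight is $O(\delta\eps)$ for an insertion and $O(J_k)$ for a collision. The atom $R_k^\alpha$ moves with velocity $(\dot t_k,\xi_\alpha+\sigma_\alpha\dot t_k)$. By \eqref{Ra} and Proposition \ref{glimm}, the sum of all weights times speeds is bounded by a constant times
$$
\delta D+\sum_kJ_k\sum_\alpha a_\alpha\big(|\xi_\alpha|+|\dot t_k|\big)\lesssim\delta D+\sum_kJ_k\big(D+\delta|\dot t_k|\big)\lesssim\delta D .
$$
This proves \eqref{c1}. Next, \eqref{res} gives
$$
\int_0^T\!\!\int f(u)\,\del_x\varphi\,dx\,dt=\int(u(T+)-\bar u)\,\varphi\,dx-\sum_k\int R_k\,\varphi\,dx .
$$
The step functions on the right-hand side have jumps of constant size, which move with $\theta$. By the same estimates, the sum of these sizes times their speeds is $O(D)$. This proves \eqref{c2}.
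\end{proof}

We now fix $\delta$ so small that the constant in \eqref{c1} is at most $1/2$. Then
\begin{equation}\label{inv}
\|\mu-\mu'\|\le2\,\|E-E'\| .
\end{equation}

\subsection{Passage to the limit}

To use one notion of subsequence for all data, we fix a free ultrafilter on $\mathbb N$ and take all limits in $n$ along it.

\begin{definition}
A weak solution of \eqref{system} on $[0,T]$, continuous in time with values in $L^1_{\rm loc}$, is \emph{generated} if it is the $L^1_{\rm loc}$ limit of functions $u_n$ produced by the scheme with $\eps=1/n$. The $u_n$ must have a common state $\bar u$, and sources of mass at most $\delta$ in a fixed bounded set.
\end{definition}

A generated solution has total variation $O(\delta)$, so it is Lipschitz in time for the $L^1$ distance. By Lemma \ref{indep}, its restriction to any time interval is again generated.

\begin{proposition}[Generated solutions]\label{gen}
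There are constants $L,\delta_*>0$, depending only on $f$, with the following properties.
\begin{enumerate}
\item Any two generated solutions satisfy
$$
\|u'(T)-u(T)\|_{L^1}\le L\,\|u'(0)-u(0)\|_{L^1}.
$$
\item Every step function $u_0$ with finitely many jumps and $\|u_0\|_\infty+TV(u_0)\le\delta_*$ is the initial value of a generated solution on $[0,T]$.
\item For small times, this solution is obtained by solving the Riemann problem at each jump of $u_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We may assume that $z=u'(0)-u(0)$ is integrable. Then the two states $\bar u$ agree, and $z$ has compact support. Since $u$ is a weak solution, $E_n\to\dirac_{t=0}\otimes\del_xu(0)$ in the sense of distributions on $\{t<T\}$. These measures have uniformly bounded variations and supports, so the convergence holds for $\|\cdot\|$ by Ascoli's theorem. The same is true for $u'$. By \eqref{inv},
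$$
\lim\|\mu_n'-\mu_n\|\le2\,\|\dirac_{t=0}\otimes\del_xz\|\le2\,\|z\|_{L^1}.
$$
Now \eqref{c2} and the weak formulation yield
$$
\Big|\int(u'(T)-u(T))\,\varphi\Big|=\Big|\int z\,\varphi+\int_0^T\!\!\int\big(f(u')-f(u)\big)\del_x\varphi\Big|\lesssim\|z\|_{L^1}\|\varphi\|_\infty .
$$

\medskip
2. Let $\bar u=u_0(-\infty)$ and $\nu=\dirac_{t=0}\otimes\del_xu_0$. Choose a region $\Omega=\{0\le t<T,\ |x|\le R+\hat\lambda t\}$ carrying $\nu$, where $\hat\lambda$ bounds all speeds. If $\mu$ is carried by $\Omega$, then so is $E(\mu)$ on $\{t<T\}$.

Divide $\Omega$ into $O(\eps^{-1/2})$ pieces of diameter at most $\eps^{1/4}$. Given a measure on $\Omega$ with variation at most $\delta$, concentrate it at one point of each piece, and round each component toward zero to a multiple of $\eps$. This operation $\Pi$ yields sources of mass at most $\delta$. Its error in $\|\cdot\|$ is at most some $\gamma=O(\eps^{1/4})$, with constants depending on $\Omega$. Define
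$$
\mu^0=0,\qquad\mu^{j+1}=\Pi\big(\nu+\mu^j-E(\mu^j)\big).
$$
The argument of $\Pi$ has variation at most $\delta_*+O(\delta^2)\le\delta$. By \eqref{c1},
$$
\|\mu^{j+1}-\mu^j\|\le2\gamma+\tfrac12\|\mu^j-\mu^{j-1}\| .
$$
For large $j$ the left-hand side is at most $5\gamma$, and then $\|E(\mu^j)-\nu\|\le6\gamma$.

Let $u_n$ be the corresponding function for $\eps=1/n$. By \eqref{res} and Proposition \ref{glimm}, the $u_n$ are locally bounded in $BV$ in space-time. So they have a limit $u$ in $L^1_{\rm loc}$. On $\{t<T\}$, the distribution
$$
\del_tu+\del_xf(u)-\dirac_{t=0}\otimes(u_0-\bar u)
$$
has zero $x$-derivative and vanishes far to the left, so it is zero. Thus $u$ is a weak solution with data $u_0$. It is Lipschitz in time, because its total variation is bounded.

\medskip
3. For each wave of strength $a$ in the Riemann problems of $u_0$, place $\lfloor a/\eps\rfloor$ sources with its family and sign at the corresponding jump, at $t=0$. The total mass is $O(\delta_*)\le\delta$. By Corollary \ref{unique}, the scheme produces the fans with these strengths, on a time interval independent of $\eps$. By Lemma \ref{conv}, they converge to the Riemann solutions. These therefore form a generated solution, which is the only one with data $u_0$ by part 1.
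\end{proof}

\section{Continuous dependence property}

Let $u_h$ be piecewise constant, with finitely many polygonal fronts in each strip $[0,T]\times\R$. If at time $t$ its fronts have states $u_\alpha^\pm$ and speeds $c_\alpha$, its \emph{error rate} is
$$
e_h(t)=\sum_\alpha\int_\R\big|\omega(u_\alpha^-,u_\alpha^+;y)-u_\alpha^-\mathbf 1_{y<c_\alpha}-u_\alpha^+\mathbf 1_{y>c_\alpha}\big|\,dy .
$$
A front tracking approximation of accuracy $h$ \cite{Bbook,GL,AM} has two kinds of fronts. A physical front stands for a wave whose speeds all lie within $h$ of $c_\alpha$. Artificial fronts have bounded speeds and total strength at most $h$. Hence $e_h\lesssim h$, and this is the only property of the algorithm that we need.

\begin{theorem}[$L^1$ stability for general flux]\label{main}
Let \eqref{system} be strictly hyperbolic. Let $u_h,u_h'$ be piecewise constant as above, with amplitude plus total variation at most $\delta_*$ at all times. Then, for all $t\ge0$,
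$$
\|u_h'(t)-u_h(t)\|_{L^1}\le L\,\|u_h'(0)-u_h(0)\|_{L^1}+L\int_0^t(e_h+e_h')\,ds .
$$
In particular, front tracking approximations satisfy \eqref{aim}. If their data converge in $L^1$ as $h\to0$, then their limits $u,u'$ satisfy
$$
\|u'(t)-u(t)\|_{L^1}\le L\,\|u'(0)-u(0)\|_{L^1},\qquad t\ge0 .
$$
\end{theorem}

The remainder is denoted $o(1)$ in the introduction of \cite{L} and $o(h)$ in its Theorem 6.1. In the proof given there, it is the time integral of a quantity that vanishes with $h$, as it is here.

\begin{proof}
Fix $T$. For $0\le s\le T$, let $w_s$ be the generated solution on $[s,T]$ with $w_s(s)=u_h(s)$. For $s<s'$, part 1 of Proposition \ref{gen} gives
$$
\|w_{s'}(T)-w_s(T)\|_{L^1}\le L\,\|u_h(s')-w_s(s')\|_{L^1}.
$$
The right-hand side is $O(s'-s)$, since $u_h$ and $w_s$ are Lipschitz in time. By part 3, it equals $L\,(s'-s)\,e_h(s)$ when $s$ is not an interaction time of $u_h$ and $s'$ is close to $s$. Integrating in $s$, we obtain
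$$
\|u_h(T)-w_0(T)\|_{L^1}\le L\int_0^Te_h\,ds .
$$
The same holds for $u_h'$ and $w_0'$. Applying part 1 to $w_0$ and $w_0'$ proves the first inequality. The statement on the limits follows from Fatou's lemma.
\end{proof}

\begin{corollary}[Fluid dynamics]
Theorem \ref{main} applies near any constant state of the Lagrangian $p$-system with $p'(v)<0$, and near any state with positive density of the isentropic Euler equations with $p'(\rho)>0$.
\end{corollary}

\begin{proof}
The characteristic speeds are $\pm\sqrt{-p'(v)}$ for the first system, and the fluid velocity plus or minus $\sqrt{p'(\rho)}$ for the second. Both systems are therefore strictly hyperbolic.
\end{proof}

\section{Concluding remark}

The proof does not produce an explicit weighted distance between two solutions, as is sought in \cite{L}. The two solutions are compared only through their sources. The shape of the flux matters only in Lemma \ref{inter}, where the error in an interaction and the decrease of the functional are measured by the same area $J$. This is why no convexity assumption, and no condition on an averaged matrix, is needed.

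\end{document}
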